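\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Seregin's Liouville Type Theorem for Steady-State Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seregin showed that a steady Navier-Stokes flow in $\mathbb R^3$ vanishes if the mean oscillation of its vector potential grows slowly enough. We give a short proof by testing the vorticity equation with the localised potential. The key estimate needs only integration by parts and the inequalities of H\"older and Sobolev. No pressure estimate, Bogovskii operator, or iteration lemma is involved.
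\end{abstract}

\section{Introduction}
We study smooth solutions of the stationary Navier-Stokes system
\begin{equation}\label{nse}
u\cdot\nabla u-\Delta u=-\nabla p,\qquad \dv u=0
\end{equation}
in $\mathbb R^3$. A Liouville type theorem gives a condition at infinity that forces the velocity $u$ to be trivial. The purpose of this note is to give an elementary proof of the following one, which is the main result of Seregin's paper \cite{Ser}. We write $B(R)$ for the ball of radius $R$ about the origin and $[\omega]_{B(R)}$ for the average of $\omega$ over it.

\begin{theorem}[Seregin]\label{main1}
Let $u$ be a smooth solution of \eqref{nse}, with $u=\rot\omega$ and $\dv\omega=0$ in $\mathbb R^3$. Suppose that
\begin{equation}\label{osc}
K:=\sup_{R>0}R^\alpha\Big(\frac1{|B(R)|}\int_{B(R)}|\omega-[\omega]_{B(R)}|^t\,dx\Big)^{\frac1t}<\infty
\end{equation}
for some
\begin{equation}\label{range}
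t>3,\qquad \alpha>-\frac{t-3}{6(t-1)}.
\end{equation}
Then $u\equiv0$.
\end{theorem}

The case $\alpha=0$ covers $\omega\in BMO$, that is, $u\in BMO^{-1}$. The paper \cite{Ser} also contains two companion theorems, with assumptions on $u$ itself. We derive them afterwards from the same computation and a classical result on the existence of vector potentials.

\begin{theorem}[Seregin]\label{main2}
Let $3/2<q<3$ and $\beta>\frac{6q-3}{8q-6}$. A smooth solution of \eqref{nse} vanishes identically if
$$M:=\sup_{R>0}R^\beta\Big(\frac1{|B(R)|}\int_{B(R)}|u|^q\,dx\Big)^{\frac1q}<\infty.$$
\end{theorem}

\begin{theorem}[Seregin]\label{main3}
Let $2<q\le3$ and $\gamma>\frac{4q-3}{6q-6}$. A smooth solution of \eqref{nse} vanishes identically if its weak Lebesgue norms satisfy
$$N:=\sup_{R>0}R^{\gamma-\frac3q}\|u\|_{L^{q,\infty}(B(R))}<\infty.$$
\end{theorem}

These results have since been sharpened. Chae and Wolf \cite{CW} reached $\alpha=-\min\{\frac13-\frac1t,\frac16\}$ in Theorem \ref{main1}, for a general matrix-valued potential. Bang and Yang \cite{BY} gained a further logarithm for skew-symmetric potentials. Our argument gives both rates, see Remark \ref{endpoint}. However, it uses Seregin's hypothesis $\dv\omega=0$, which those papers do not need. Coiculescu and Yang \cite{CoY} developed a different method for solutions with finite Dirichlet integral. For refinements of Theorems \ref{main2} and \ref{main3}, see \cite{Tsai}, \cite{CNY}, and \cite{ChY}.

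The earlier proofs of Theorem \ref{main1} known to us start from the test function $\varphi u$, where $\varphi$ is a cut-off. This field is not solenoidal, so one either corrects it with the Bogovskii operator \cite{Ser,BY} or estimates the pressure locally, as in \cite{CW2}. Both rest on the $L^p$ theory of singular integrals. One then interpolates norms of $u$ between the potential and $\nabla u$, and removes $\nabla u$ from the right hand side with an iteration lemma on nested balls.

We use $\rot(\varphi\omega)$ instead. The pressure drops out, and the leading part of the nonlinearity vanishes pointwise, since $\rot u\times u$ is orthogonal to $u$. One more integration by parts bounds the vorticity in $L^2$ in terms of the $L^6$ norm of $\omega$. It also yields a reverse H\"older inequality for $\omega$, which lowers the exponent from $6$ to any number above $3$. A single cut-off function serves throughout.

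The individual devices are familiar. Cutting off a vector potential goes back to the Leray-Hopf extension of boundary data, see \cite{Galdi}. Reducing the convective term to an integral of size $\int|\nabla\varphi||\omega||u||\nabla u|\,dx$ is already the central idea of \cite{Ser}. High powers of a cut-off are a standard substitute for iteration, and Steps 2 and 3 below are modelled on a single step of Moser's method. What we contribute is their combination into a short proof.

\section{Proof of Main Result}
\subsection{Caccioppoli Type Inequality}

\begin{prop}\label{prop}
Let $3<s\le6$. If $u$ is a smooth solution of \eqref{nse}, and $u=\rot\omega$, $\dv\omega=0$ in $B(R)$, then
\begin{equation}\label{caccio}
\int_{B(R/2)}|\rot u|^2\,dx\le\frac{c(s)}R\Big(1+\frac1{|B(R)|}\int_{B(R)}|\omega|^s\,dx\Big)^{\frac3{s-3}}.
\end{equation}
\end{prop}

\begin{proof}
Passing to $\omega(Rx)$, $Ru(Rx)$, $R^2p(Rx)$, we may assume that $R=1$. All integrals and Lebesgue norms $\|\cdot\|_m$ are then taken over $B(1)$. We have $\rot u=-\Delta\omega$, so $\omega$ is smooth in $B(1)$. Since $u\cdot\nabla u=\rot u\times u+\frac12\nabla|u|^2$, applying $\rot$ to \eqref{nse} gives
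\begin{equation}\label{vort}
\Delta^2\omega=\rot(\Delta\omega\times u).
\end{equation}

Put $\lambda=\frac{6-s}{12-s}$. As $0\le\lambda<\frac13$, we can fix an integer $k\ge1$ with $k\ge3\lambda(k+1)$. Fix also $\eta\in C_0^\infty(B(1))$ with $0\le\eta\le1$ and $\eta=1$ in $B(1/2)$. Let $g=(1+|\omega|^2)^{1/2}$, and consider the finite quantities
$$X=\|\eta^{k+2}\Delta\omega\|_2,\qquad Y=\|\eta^{k+1}g\nabla\omega\|_2,\qquad Z=\|\eta^kg^3\|_2.$$
The constants $c$ below depend only on $s$.

\medskip\noindent\emph{Step 1.}
Multiply \eqref{vort} by $\varphi\omega$, where $\varphi=\eta^{2k+4}$, and integrate by parts. Because $\rot(\varphi\omega)=\varphi u+\nabla\varphi\times\omega$ and $(\Delta\omega\times u)\cdot u=0$, we get
\begin{equation}\label{identity}
\int\Delta\omega\cdot\Delta(\varphi\omega)\,dx=\int(\Delta\omega\times u)\cdot(\nabla\varphi\times\omega)\,dx.
\end{equation}
Expand $\Delta(\varphi\omega)$ and use $|\nabla\varphi|\le c\eta^{2k+3}$, $|\Delta\varphi|\le c\eta^{2k+2}$, and $|u|\le2|\nabla\omega|$. This gives
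$$X^2\le c\int\eta^{k+2}|\Delta\omega|\,\big(\eta^{k+1}g|\nabla\omega|+\eta^kg\big)\,dx.$$
By the Cauchy-Schwarz inequality and $g\ge1$,
\begin{equation}\label{X}
X\le c\big(Y+\|\eta^kg\|_2\big)\le c(Y+Z).
\end{equation}

\medskip\noindent\emph{Step 2.}
The identity $\Delta(g^4)=2|\nabla(g^2)|^2+4g^2(|\nabla\omega|^2+\omega\cdot\Delta\omega)$ shows that
$$g^2|\nabla\omega|^2\le g^3|\Delta\omega|+\tfrac14\Delta(g^4).$$
Integrate this against $\eta^{2k+2}$. Since $|\Delta(\eta^{2k+2})|\le c\eta^{2k}$, we find
$$Y^2\le XZ+\frac14\int g^4\Delta(\eta^{2k+2})\,dx\le XZ+cZ^2.$$
By \eqref{X}, it follows that $Y^2\le cYZ+cZ^2$. Hence $Y\le cZ$, and so
\begin{equation}\label{XY}
X+Y\le cZ.
\end{equation}

\medskip\noindent\emph{Step 3.}
The Sobolev inequality and \eqref{XY} give
$$\|\eta^{k+1}g^2\|_6\le c\|\nabla(\eta^{k+1}g^2)\|_2\le c(Y+Z)\le cZ.$$
We chose $\lambda$ and $k$ so that $6=12\lambda+s(1-\lambda)$ and $2k\ge6\lambda(k+1)$. Thus, by H\"older's inequality,
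$$Z^2\le\int(\eta^{k+1}g^2)^{6\lambda}g^{s(1-\lambda)}\,dx\le cZ^{6\lambda}\Big(\int g^s\,dx\Big)^{1-\lambda}.$$
Here $6\lambda<2$ and $\frac{1-\lambda}{1-3\lambda}=\frac3{s-3}$. Therefore
$$X^2\le cZ^2\le c\Big(\int g^s\,dx\Big)^{\frac3{s-3}},$$
which implies \eqref{caccio}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Apply Proposition \ref{prop} to the potential $\omega-[\omega]_{B(R)}$, with $s=\min\{t,6\}$. By H\"older's inequality and \eqref{osc},
\begin{equation}\label{decay}
\int_{B(R/2)}|\rot u|^2\,dx\le\frac cR\big(1+K^sR^{-\alpha s}\big)^{\frac3{s-3}}.
\end{equation}
This bound tends to zero as $R\to\infty$, because
$$-\alpha<\frac{t-3}{6(t-1)}<\min\Big\{\frac{t-3}{3t},\frac16\Big\}=\frac{s-3}{3s}.$$
So $\Delta\omega=-\rot u=0$ in $\mathbb R^3$. For fixed $x$ and $R>2|x|$, the gradient estimate for harmonic functions gives
$$|\nabla\omega(x)|\le\frac c{R^4}\int_{B(R)}|\omega-[\omega]_{B(R)}|\,dy\le cKR^{-1-\alpha}.$$
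Since $\alpha>-1/6$, letting $R\to\infty$ shows that $\omega$ is constant. Hence $u\equiv0$. \qed

\begin{remark}\label{endpoint}
The same estimates reach the rates of \cite{CW} and \cite{BY}. Suppose that, for some $3<s\le6$ and all $R\ge2$,
$$\Big(\frac1{|B(R)|}\int_{B(R)}|\omega-[\omega]_{B(R)}|^s\,dx\Big)^{\frac1s}\le C(R\log R)^{\frac13-\frac1s}.$$
Let $D_j=\int_{B(2^j)}|\rot u|^2\,dx$ for $j\ge1$. Then \eqref{caccio} gives $D_j\le cj$, with $c=c(s,C)$. The derivatives of $\varphi$ in \eqref{identity} vanish in $B(1/2)$, so Step 1 and \eqref{XY} also give $X^2\le cZ\|\Delta\omega\|_{L^2(B(1)\setminus B(1/2))}$. After scaling, Step 3 turns this into $D_j^2\le cj(D_{j+1}-D_j)$. Whenever $D_j>0$, we obtain
$$\frac1{D_j}-\frac1{D_{j+1}}\ge\frac1{cj+D_j}\ge\frac1{2cj}.$$
The left hand side telescopes and the harmonic series diverges, so all $D_j$ vanish. Then $u\equiv0$ as above. This summation is a dyadic form of the Saint-Venant argument in \cite{BY}.
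\end{remark}

\subsection{Proof of Theorem \ref{main2}}
Here no potential is given. As in \cite{Ser}, we obtain one from the following classical result, see \cite{AS}. Let $1<r<3$ and $r^*=\frac{3r}{3-r}$. For every divergence free $u\in L^r(B(R))$, there is $\omega^R\in W^{1,r}(B(R))$ with $\rot\omega^R=u$, $\dv\omega^R=0$, and
\begin{equation}\label{potential}
\|\omega^R\|_{L^{r^*}(B(R))}+\|\nabla\omega^R\|_{L^r(B(R))}\le c(r)\|u\|_{L^r(B(R))}.
\end{equation}
The constant is independent of $R$ by scaling.

Take $r=q$, $t=q^*>3$, and $\alpha=\beta-1$. Since $\frac{t-3}{6(t-1)}=1-\frac{6q-3}{8q-6}$, condition \eqref{range} holds. By \eqref{potential},
$$\Big(\frac1{|B(R)|}\int_{B(R)}|\omega^R|^t\,dx\Big)^{\frac1t}\le cMR^{-\alpha}.$$
Proposition \ref{prop}, applied to $\omega^R$, gives \eqref{decay} with $cM$ in place of $K$. Thus $\rot u=0$, and $u$ is harmonic. By the mean value property, $|u(x)|\le cMR^{-\beta}$ for all $R>2|x|$, so $u\equiv0$. \qed

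\subsection{Proof of Theorem \ref{main3}}
For $2<q\le3$ we have $\frac{4q-3}{6q-6}\ge\max\{\frac13+\frac1q,\frac13+\frac5{12}\}$. So we can choose $r$ with
$$2<r<\min\Big\{q,\frac{12}5\Big\},\qquad\gamma>\frac13+\frac1r.$$
We claim that
\begin{equation}\label{caccio2}
\int_{B(R/2)}|\rot u|^2\,dx\le\frac{c(r)}R\,U^{\frac{3r}{2r-3}},\qquad U:=1+R^{1-\frac3r}\|u\|_{L^r(B(R))}.
\end{equation}
An estimate with this exponent is proved in \cite{ChY} with the Bogovskii operator and iteration. We derive it from Step 1.

By scaling, let $R=1$. Take the potential $\omega$ from \eqref{potential}, and define $g$, $X$, $Y$ as before with $k=1$. Step 1 is valid for every $k\ge1$. We have $\|g\|_{r^*}+\|\nabla\omega\|_r\le cU$, where $r>2$ and $r^*>6$. The Sobolev inequality, and the identity $\|\nabla^2f\|_2=\|\Delta f\|_2$ for smooth compactly supported $f$, give
$$\|\eta^3\nabla\omega\|_6\le\|\nabla(\eta^3\omega)\|_6+cU\le c\|\Delta(\eta^3\omega)\|_2+cU\le c(X+U).$$
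The number $\theta=\frac{12-5r}{6-r}\in(0,\frac12)$ satisfies $\frac12=\frac1{r^*}+\frac{1-\theta}r+\frac\theta6$. By H\"older's inequality,
$$Y\le\|g\|_{r^*}\|\nabla\omega\|_r^{1-\theta}\|\eta^3\nabla\omega\|_6^\theta\le cU^{2-\theta}(X+U)^\theta.$$
As $U\ge1$, the first inequality in \eqref{X} now yields
$$X+U\le c(Y+U)\le cU^{2-\theta}(X+U)^\theta.$$
Since $\frac{2-\theta}{1-\theta}=\frac{3r}{4r-6}$, this proves \eqref{caccio2}.

Finally, $r<q$ implies
$$R^{-\frac3r}\|u\|_{L^r(B(R))}\le cR^{-\frac3q}\|u\|_{L^{q,\infty}(B(R))}\le cNR^{-\gamma}.$$
So $U\le1+cNR^{1-\gamma}$, while $(1-\gamma)\frac{3r}{2r-3}<1$ by the choice of $r$. Letting $R\to\infty$ in \eqref{caccio2}, we get $\rot u=0$. Then $u$ is harmonic, $|u(x)|\le cNR^{-\gamma}$ for all $R>2|x|$, and $u\equiv0$. \qed

\end{document}
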